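\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cnu}{\mathcal{C}_{\nu^{+}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CFL}{\mathcal{CFL}}

\begin{document}

\title[A WINDING NUMBER ZERO OPERATOR OF INFINITE RANK]{A WINDING NUMBER ZERO SATELLITE OPERATOR OF INFINITE RANK IN KNOT FLOER HOMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

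\begin{abstract}
We construct a satellite operator of winding number zero whose image
generates a subgroup of infinite rank in the group of knots modulo stable
equivalence of knot Floer complexes. Every knot in the image has
Alexander polynomial one, so the operator is zero on topological
concordance. Hedden and Pinz\'on-Caicedo had expected that stable
equivalence could not detect such an operator. We also show that, for any
pattern of winding number zero, the twists of the pattern and its
satellites along $(2,-(2N+1))$ torus knots are interleaved in the
$\nu^{+}$ partial order. Our computation uses only the Hilbert functions
of a family of plane curve singularities with two branches.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation.}

A knot $P\subset S^{1}\times D^{2}$, called a pattern, defines a self-map
$J\mapsto P(J)$ of the smooth concordance group $\mathcal{C}$. Hedden and
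Pinz\'on-Caicedo \cite{HPC} conjectured that the image of this map is
either a point or generates a subgroup of infinite rank. When the winding
number of $P$ is nonzero, they proved this with signatures. Winding number
zero is much harder, especially when the satellites have Alexander
polynomial one and are therefore topologically slice \cite{FQ}. Such
operators have been treated with instantons in \cite{HK,HPC}, and with
involutive Heegaard Floer homology by Dai, Hedden, Mallick and Stoffregen
in \cite{DHMS}. All three papers work with branched double covers.

It is natural to ask whether the knot Floer complex \cite{OSknot,Ras} of
the satellite itself can do the same. Up to acyclic summands, this complex
is a concordance invariant \cite{Hom}. The resulting relation on knots is
called \emph{stable equivalence}, or \emph{$\nu^{+}$-equivalence}
\cite{HW,KP}, and it defines a quotient $\Cnu$ of $\mathcal{C}$. The
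obstacle is that the image of a winding number zero operator consists of
knots of bounded genus. On such knots, the homomorphism $\Upsilon$ of
\cite{OSS} has finite rank \cite{Liv}, and only finitely many of the
homomorphisms $\varphi_{j}$ of \cite{DHST} are nonzero. Hedden and
Pinz\'on-Caicedo remarked in \cite[Section 1]{HPC} that it seems unlikely
that any invariant derived from the stable equivalence class can prove
such an operator to have infinite rank.

The known evidence agrees with this expectation. Sato \cite{Sato} proved
that knots of genus one represent only three classes in $\Cnu$; in
particular, Whitehead doubling has finite image. He found infinitely many
inequivalent abstract complexes of genus one, but showed that, apart from
the first, they are not the complexes of knots. He then asked whether the
knots of genus at most $g$ generate a finitely generated subgroup of
$\Cnu$ for every $g$. In this paper, we show that the expectation of
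\cite{HPC} fails.

\subsection{The basic idea.}

We begin with two torus knots of the same winding number, lying on
concentric tori. Reversing one of them and joining the two by a band gives
a pattern $Q$ of winding number zero. We do not compute the complex of the
$n$-twisted knot $K_{n}=Q_{n}(O)$, where $O$ is the unknot. Instead, the
band gives maps in both directions between this complex and that of an
algebraic link. The latter is determined by its homology, and hence by a
Hilbert function, which is periodic along a strip of about $n$ periods.

One map produces a long chain of homology classes of $K_{n}$. The other
map records where in the strip a class lies. We choose the torus knots so
that any such chain is forced to move along the strip, and so that in a
connected sum it is forced to move in every summand. A connected sum thus
remembers the length of its shortest summand, which gives linear
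independence.

To pass from twists to satellites, we use a positive definite
$2$-handle cobordism. It only provides a chain map modulo a large power of
$UV$. Here the bound on the genus becomes an advantage, because it allows
us to correct this map to a true chain map.

\subsection{Main results and organization.}

Throughout, $J_{N}=T_{2,-(2N+1)}$ denotes a negative torus knot, and we
use coefficients in $\F=\Z/2\Z$. Our main result is the following.

\begin{thm}\label{thm:main}
There is a pattern $P$ of winding number zero such that
\begin{enumerate}
\item $P(J)$ has Alexander polynomial one for every knot $J$;
\item the knots $P(J_{N})$, $N\geq1$, generate a subgroup of infinite rank
in $\Cnu$.
\end{enumerate}
\end{thm}

Hedden and Pinz\'on-Caicedo further conjectured that a non-constant
winding number zero operator has infinite rank already on some cyclic
subgroup. For our pattern, this too can be seen in $\Cnu$.

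\begin{cor}\label{cor:expand}
If $K$ has genus one and $\tau(K)=-1$, then the knots $P(\#^{N}K)$,
$N\geq1$, generate a subgroup of infinite rank in $\Cnu$.
\end{cor}

Since the knots $P(J)$ have bounded genus, Theorem \ref{thm:main} also
implies that Sato's question has a negative answer for large $g$, even for
knots of Alexander polynomial one.

In Section 2, we collect what we need about knot Floer complexes,
cobordism maps and algebraic links. In particular, we recall the partial
order $\geq$ on $\Cnu$, in which the right-handed trefoil is positive.

In Section 3, we prove a comparison theorem valid for all patterns of
winding number zero. Let $P_{n}(J)$ be the $n$-twisted satellite, and let
$g(P)$ be the least genus of a Seifert surface for $P$ inside the solid
torus.

\begin{thm}\label{thm:compare}
Let $P$ be any pattern of winding number zero. If $n\geq1$ and
$N\geq n+4g(P)+1$, then
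\[
P_{n}(O)\ \geq\ P(J_{N})\ \geq\ P_{4N}(O).
\]
\end{thm}

The prototype of this statement is Hedden's formula for $\tau$ of a
twisted Whitehead double \cite{Hedden}, in which twisting can be traded
for $\tau$ of the companion. We also use Theorem \ref{thm:compare} to
remove the Alexander polynomial of a pattern without changing the induced
map to $\Cnu$.

In Section 4, we introduce a periodic $\F[U,V]$-module and derive from it
a criterion for linear independence. In Section 5, we verify the criterion
for the knots $K_{n}$. In Section 6, we prove Theorem \ref{thm:main} and
Corollary \ref{cor:expand}.

We note that our pattern is knotted, and that we have made no attempt to
minimize its genus. The conjectures of \cite{HPC} for general patterns are
not addressed here. Nor do we know the answer to the following.

\begin{question}
Is there a pattern $P$ of winding number zero, with $P(O)$ unknotted,
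whose image has infinite rank in $\Cnu$?
\end{question}

\section{Floer complexes and cobordism maps}

In this section, we fix our conventions and state the published results
that will be used.

\subsection{Local maps.}

Let $R=\F[U,V]$. For a knot $K\subset S^{3}$, let $C(K)$ be its knot Floer
complex, a finitely generated free complex over $R$, and let $H(K)$ be its
homology. There is a bigrading $(\gr_{w},\gr_{z})$, for which $U$, $V$ and
$\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander
grading is $A=(\gr_{w}-\gr_{z})/2$. Setting $V=1$ gives
$CF^{-}(S^{3})\simeq\F[U]$, with the generator in degree $0$. We have
\[
C(K\#K')\simeq C(K)\otimes_{R}C(K'),\qquad
C(-K)\simeq\operatorname{Hom}_{R}(C(K),R),
\]
where $-K$ is the reversed mirror of $K$. Reversing the orientation alone
does not change the homotopy type of $C(K)$.

By \emph{localization}, we mean inverting both $U$ and $V$. A class is
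\emph{non-torsion} if it survives localization. An element has
\emph{level} $(a,b)\in\Z^{2}$ if its bigrading is $(-2a,-2b)$. Thus $U$
and $V$ raise the level by $(1,0)$ and $(0,1)$.

\begin{defn}[The partial order]
An $R$-linear chain map is \emph{local} if it preserves the bigrading and
induces an isomorphism on localized homology. We write $K\geq K'$ if there
is a local map $C(K)\rightarrow C(K')$, and $K\sim K'$ if there are local
maps in both directions.
\end{defn}

By duality, $K\geq K'$ if and only if $H(K'\#-K)$ has a non-torsion class
of level $(0,0)$, that is, $\nu^{+}(K'\#-K)=0$. Hence $\sim$ is
$\nu^{+}$-equivalence, which agrees with stable equivalence by \cite{Hom}.
The order is compatible with connected sums, and it is reversed by
mirroring.

\begin{fact}[Sato \cite{SatoTwist}]\label{fact:twist}
Suppose $K'$ is obtained from $K$ by a positive full twist along a disk
whose algebraic intersection number with $K$ is $0$ or $\pm1$. Then
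$K\geq K'$.
\end{fact}

In particular, $K\geq K'$ if $K'$ is obtained by changing a positive
crossing of $K$.

\subsection{Cobordism maps.}

Let $S=\F[U_{1},V_{1},U_{2},V_{2}]$. For an oriented two-component link
$L$, let $\CFL(L)$ be its link Floer complex over $S$. Reversing the
second component exchanges its two basepoints, and hence exchanges $U_{2}$
and $V_{2}$. Let $C(L)$ be the complex over $R$ obtained by setting
$U_{i}=U$ and $V_{i}=V$. The homology of $C(L)|_{V=1}$ is free over
$\F[U]$, with two generators $\theta^{\pm}$ in adjacent degrees. We
normalize $\gr_{w}$ by $\gr_{w}(\theta^{\pm})=\pm\frac{1}{2}$, and we
normalize $\gr_{z}$ in the same way using $C(L)|_{U=1}$.

Consider a link cobordism $(W,\Sigma)$, with $\Sigma$ divided into two
subsurfaces $\Sigma_{w}$ and $\Sigma_{z}$, and a
$\mathrm{Spin}^{c}$ structure $\mathfrak{s}$ on $W$. Zemke
\cite{ZemFun,ZemGr} associates to these a chain map with the following
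properties.
\begin{itemize}
\item It shifts $\gr_{w}$ by
$\frac14\left(c_{1}(\mathfrak{s})^{2}-2\chi(W)-3\sigma(W)\right)
+\chi(\Sigma_{w})-\frac{r}{2}$,
where $r$ is the total number of $w$-basepoints. The same formula holds
for $\gr_{z}$, with $\Sigma_{z}$ and $\mathfrak{s}-PD[\Sigma]$.
\item After setting $V=1$, it becomes the graph cobordism map of a spine
of $\Sigma_{w}$. When the spine is a path, this is the usual map
$F_{W,\mathfrak{s}}$ on $CF^{-}$.
\end{itemize}
We need two special cases.

\begin{lem}\label{lem:handle}
Let $\gamma$ be a knot with nonzero framing, disjoint from a Seifert
surface of $K$. Let $W:S^{3}\rightarrow Y$ be the corresponding $2$-handle
cobordism, and let $\mathfrak{s}\in\mathrm{Spin}^{c}(W)$. Then there is a
chain map from $C(K)$ to the knot Floer complex of
$(Y,K,\mathfrak{s}|_{Y})$ which shifts $\gr_{w}$ and $\gr_{z}$ by the same
amount, and which becomes $F_{W,\mathfrak{s}}$ when $V=1$.
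\end{lem}

\begin{proof}
Use the annulus $\Sigma=[0,1]\times K$, divided into two strips. Its class
in $H_{2}(W,\partial W)$ is zero.
\end{proof}

\begin{lem}\label{lem:band}
Suppose $K$ is obtained from $L$ by joining its two components with an
oriented band. Then there are chain maps
\[
\phi:C(L)\rightarrow C(K),\qquad\phi':C(K)\rightarrow C(L),
\]
both of degree $(-\frac12,-\frac12)$. On the homology with $V=1$, they
satisfy $\phi(\theta^{+})=1$ and $\phi'(1)=\theta^{-}$.
\end{lem}

\begin{proof}
Divide the saddle cobordism, a pair of pants, into two hexagons
$\Sigma_{w}$ and $\Sigma_{z}$, and read it in either direction. The
degrees are $1-\frac32$. The spine of $\Sigma_{w}$ is a tree in the simply
connected manifold $[0,1]\times S^{3}$. So the maps with $V=1$ are the
same as for the standard saddle between the unlink and the unknot. For
that saddle, composing with a birth or a death gives the identity
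cobordism of the unknot. Both maps are therefore nonzero, and their values
are fixed by the grading.
\end{proof}

\subsection{Algebraic links.}

Let $L$ be the link of a plane curve singularity with two branches, with
its complex orientation. The branches define valuations $\nu_{1},\nu_{2}$
on $\mathcal{O}=\mathbb{C}\{x,y\}$. The \emph{Hilbert function} is
\[
h(v)=\dim\mathcal{O}/\{f:\nu_{1}(f)\geq v_{1},\ \nu_{2}(f)\geq v_{2}\},
\qquad v=(v_{1},v_{2})\in\Z^{2}.
\]

\begin{defn}[The module of a function]
Let $e_{1},e_{2}$ be the standard basis of $\Z^{2}$. Suppose
$h:\Z^{2}\rightarrow\Z$ satisfies $h(v+e_{i})-h(v)\in\{0,1\}$. Let $M(h)$
be the $S$-module with $\F$-basis $\{m(v,k):k\geq h(v)\}$ and
\[
U_{i}\cdot m(v,k)=m(v+e_{i},k+1),\qquad V_{i}\cdot m(v,k)=m(v-e_{i},k).
\]
It is graded by $(v,k)\in\Z^{3}$.
\end{defn}

\begin{thm}[\cite{GN15,GN16,BLZ}]\label{thm:algebraic}
Let $L$ be a two-component algebraic link with Hilbert function $h$.
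\begin{enumerate}
\item The homology of $\CFL(L)$ is $M(h)$. Up to overall shifts, $m(v,k)$
has Alexander multigrading $-v$ and Maslov grading $\gr_{w}=-2k$.
\item The complex $\CFL(L)$ is graded homotopy equivalent to a minimal
free resolution of $M(h)$ over $S$.
\end{enumerate}
\end{thm}

Part (1) restates the theorems of Gorsky and N\'emethi that $L$ is an
L-space link, and that the gradings of its towers are given by $h$. The
module structure is then forced, since $U_{i}V_{i}$ acts injectively.
Part (2) is the formality theorem of Borodzik, Liu and Zemke.

\section{Twists and companions}

In this section, we prove Theorem \ref{thm:compare}, and then use it to
modify patterns. Our convention is that in $P_{n}(J)$, the curve
$S^{1}\times\{pt\}$ is sent to $\lambda_{J}+n\mu_{J}$. Thus $P_{n}(O)$ is
obtained from $P(O)$ by $n$ positive full twists. If $P$ has winding
number zero, all the knots $P_{n}(J)$ have genus at most $g(P)$.

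\subsection{Correcting an approximate chain map.}

\begin{lem}\label{lem:correct}
Let $K,K'$ be knots of genus at most $g$, and let $k>2g$. Suppose
$f:C(K)\rightarrow C(K')$ is an $R$-linear map such that
\begin{enumerate}
\item $f$ shifts $\gr_{w}$ and $\gr_{z}$ by the same amount;
\item $\partial f+f\partial$ is divisible by $(UV)^{k}$;
\item the chain map $f|_{U=0,V=1}$ is nonzero on $\widehat{HF}(S^{3})$.
\end{enumerate}
Then $K\geq K'$.
\end{lem}

\begin{proof}
By (1) and (3), $f$ has degree $(0,0)$. Write
$\partial f+f\partial=(UV)^{k}f'$. Then $f'$ is a cycle in the complex
\[
E=\operatorname{Hom}_{R}(C(K),C(K'))\simeq C(K'\#-K),
\]
with Alexander grading $0$ and odd $\gr_{w}$.

The knot $K'\#-K$ has genus at most $2g$. So $E$ has a model whose
generators all have $A\leq2g$. In this model, setting $V=1$ identifies the
part of Alexander grading $2g$ with $CF^{-}(S^{3})$. Its homology is
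supported in even $\gr_{w}$. Hence $V^{2g}f'=\partial f''+f''\partial$ for
some homogeneous $f''$.

Now $f+U^{k}V^{k-2g}f''$ is a chain map of degree $(0,0)$, and it agrees
with $f$ modulo $U$. By (3), it sends the generator of $HF^{-}(S^{3})$ to
the generator when $V=1$. Therefore it is local.
\end{proof}

\subsection{Proof of the comparison theorem.}

The cobordism below goes back to Gordon \cite{Gordon}, and it is used in
\cite{HPC} for branched covers. Cobordisms which are nonzero on
$\widehat{HF}$ were used by Hedden and Raoux \cite{HR} to obtain
inequalities for $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We start with the second inequality. A positive full twist on the two
strands of $J_{N}$ turns it into $J_{N-1}$, and it raises the framing by
$4$. The twisting disk has algebraic intersection number zero with the
satellite. Applying Fact \ref{fact:twist} $N$ times gives
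$P(J_{N})\geq P_{4N}(O)$.

For the first inequality, we replace $P$ by its mirror. It then suffices
to prove that $P(J)\geq P_{-n}(O)$, where $J=T_{2,2N+1}$. Put
$k=\lceil(N-n)/2\rceil$, so that $k>2g(P)$.

Let $\gamma$ be the curve $\lambda_{J}+n\mu_{J}$ on the companion torus,
with the framing given by the torus. It is disjoint from a Seifert surface
of $P(J)$. As a framed knot in $S^{3}$, it is $J$ with framing $n$. So the
$2$-handle cobordism $W$ is the trace of $n$-surgery on $J$. Surgery on
$\gamma$ compresses the torus to a sphere, and gives the connected sum of
the fillings of its two sides along $\gamma$. The filling of the outside
is $Y=S^{3}_{n}(J)$. The filling of the solid torus is $S^{3}$, in which
$\gamma$ is the Seifert longitude and the pattern becomes $P_{-n}(O)$.
Lemma \ref{lem:handle} and the K\"unneth formula give chain maps
\[
F_{\mathfrak{s}}:C(P(J))\rightarrow
C(P_{-n}(O))\otimes_{\F[U_{0}]}CF^{-}(Y,\mathfrak{s}|_{Y}),
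\]
where the variable $U_{0}$ of $CF^{-}(Y)$ acts as $UV$.

Next, we use the mapping cone formula of \cite{OSint}, in the minus
version of \cite{MO}. Since $J$ is an L-space knot, $CF^{-}(Y)$ is the
cone of a map $\bigoplus A_{s}\rightarrow\bigoplus B_{s}$, truncated to a
large range of $s$, in which every $A_{s}$ and $B_{s}$ is $\F[U_{0}]$. The
components $A_{s}\rightarrow B_{s}$ and $A_{s}\rightarrow B_{s+n}$ are
multiplication by $U_{0}^{V_{s}(J)}$ and $U_{0}^{V_{-s}(J)}$. Here
$V_{s}(J)=\lceil(N-s)/2\rceil$ for $0\leq s\leq N$. Moreover, there is an
$\mathfrak{s}$ for which $F_{W,\mathfrak{s}}$ is induced by the inclusion
of $B_{0}$. The two arrows into $B_{0}$ have exponents $V_{0}(J)$ and
$V_{n}(J)$, and both are at least $k$. Thus projection onto $B_{0}$
induces a homogeneous module map
\[
HF^{-}(Y,\mathfrak{s}|_{Y})\rightarrow\F[U_{0}]/U_{0}^{k},\qquad
F_{W,\mathfrak{s}}(1)\mapsto1.
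\]

Because $\F[U_{0}]$ is a principal ideal domain, this module map is
induced by a chain map on any free model of $CF^{-}(Y,\mathfrak{s}|_{Y})$.
We use the model appearing in the target of $F_{\mathfrak{s}}$, and lift
the chain map to a homogeneous linear map
$\pi:CF^{-}(Y,\mathfrak{s}|_{Y})\rightarrow\F[U_{0}]$. Then $\pi\partial$
is divisible by $U_{0}^{k}$. So
$f=(\mathrm{id}\otimes\pi)\circ F_{\mathfrak{s}}$ satisfies the three
conditions of Lemma \ref{lem:correct}, and $P(J)\geq P_{-n}(O)$.
\end{proof}

\subsection{Removing the Alexander polynomial.}

Tying a knot into a band, with zero framing, is a classical way to change
a knot while keeping its Alexander polynomial. We use it to undo the
effect of a crossing change in $\Cnu$.

\begin{defn}[Fingers]
Let $Q$ be a pattern of winding number zero. A \emph{finger} is an
embedded band $b\subset S^{1}\times D^{2}$ from $Q$ to a small meridian
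$m$ of $Q$, which otherwise misses $Q$ and the small disk bounded by $m$.
It is \emph{inessential} if its core, closed up by an arc of $Q$, is
null-homotopic in the solid torus. Let $Q^{b}$ be the band sum of $Q$ and
$m$, where $m$ is oriented compatibly. Let $Q^{b}[J',t]$ be the result of
tying the knot $J'$ into $b$ with $t$ additional full twists.
\end{defn}

The pattern $Q^{b}$ differs from $Q$ by a crossing change, and every
crossing change can be obtained from a finger.

\begin{lem}\label{lem:finger}
If $b$ is inessential, there is a knot $J'$ such that
$Q^{b}[J',0](J)\sim Q(J)$ for all knots $J$.
\end{lem}

\begin{proof}
Unclasping $m$ from $Q$ is a crossing change which turns $Q^{b}[J',t]$
into $Q$. Its sign does not depend on $J'$ or $t$. After mirroring if
necessary, we may assume that
\[
Q^{b}[J',t](J)\geq Q(J)\quad\text{for all }J',t,J.
\]

For the opposite inequality, first place $m$ next to the foot of $b$.
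Join it to $Q$ by a short band such that the band sum is isotopic to $Q$.
(This band is the oriented resolution of one of the two crossings between
$m$ and $Q$.) Slide $m$ back along $Q$, dragging the band, and call the
result $b_{0}$. As $b$ is inessential, the cores of $b_{0}$ and $b$ are
homotopic in the solid torus, relative to their ends. During a generic
homotopy, the band passes finitely many times through itself or through a
strand of $Q\cup m$.

Up to full twists in the band, each passage can be realized by a
\emph{positive} full twist along a small disk meeting the two objects
which cross. Indeed, a crossing has two crossing disks, and the crossing
change is a positive twist along one of them. The algebraic intersection
number of this disk with the knot is $0$ or $\pm1$. We may also add
further positive twists to the band. By Fact \ref{fact:twist}, there is
therefore a $t\geq1$ such that
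\[
Q(J)\geq Q^{b}[O,t](J)\quad\text{for all }J.
\]

Let $\eta$ be a small circle around the band $b$. The knot $Q^{b}$ is
null-homologous in $(S^{1}\times D^{2})-\eta$, so it bounds a surface
there, say of genus $g$. Hence for each $J$, the knot
$Q^{b}(J)\subset S^{3}-\eta$ is a pattern of winding number zero and genus
at most $g$. Apply Theorem \ref{thm:compare} to it, with $N=t+4g+1$. We
get $Q^{b}[O,t](J)\geq Q^{b}[J_{N},0](J)$ for all $J$. So $J'=J_{N}$ has
the required property.
\end{proof}

\begin{prop}\label{prop:alexander}
For every pattern $Q$ of winding number zero, there is a pattern $P$ of
winding number zero such that $P(J)\sim Q(J)$ and $\Delta_{P(J)}=1$ for
all knots $J$.
\end{prop}

\begin{proof}
Choose disjoint fingers $b_{1},\dots,b_{r}$ in $S^{3}$ which together turn
$Q(O)$ into the unknot. By an isotopy in the complement of $Q(O)$, we move
them into the solid torus. Pushing them across the complementary solid
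torus if necessary, we make them inessential.

Attach the fingers one at a time. At each step, tie into the new finger
the knot provided by Lemma \ref{lem:finger}, inside a small ball. The
remaining fingers stay inessential. The final pattern $P$ satisfies
$P(J)\sim Q(J)$ for all $J$. The knot $P(J)$ is obtained from the unknot
by a sequence of satellite operations of winding number zero, namely one
for each finger and one for $J$. None of these changes the Alexander
polynomial.
\end{proof}

\section{A criterion for linear independence}

In this section, we define an $R$-module $\cN$ and two ways of comparing a
knot with it. The constants in the definition come from the singularities
of Section 5.

\subsection{A periodic module.}

For $v\in\Z^{2}$, define
\begin{align}
h_{0}(v)&=\sum_{m=3}^{10}\left\lceil\frac{v_{1}-9m}{11}\right\rceil
+\sum_{m=0}^{2}\left\lceil\frac{v_{2}-28m}{11}\right\rceil,\label{eq:h0}\\
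w(v)&=\big(h_{0}(v)-v_{2}+135,\ h_{0}(v)-v_{1}+40\big).\label{eq:w}
\end{align}
All congruences below are modulo $11$. From \eqref{eq:h0} and
\eqref{eq:w}, we have
\begin{align*}
w(v+e_{1})-w(v)&=\begin{cases}(0,-1), & v_{1}\equiv0,7,9,\\
(1,0), & \text{otherwise,}\end{cases}\\
w(v+e_{2})-w(v)&=\begin{cases}(0,1), & v_{2}\equiv0,1,6,\\
(-1,0), & \text{otherwise.}\end{cases}
\end{align*}
In particular, $w$ is invariant under translation by $(11,11)$.

\begin{defn}[The module $\cN$]
The bigraded $R$-module $\cN$ has a generator $[v]$ of level $w(v)$ for
each $v\in\Z^{2}$. For each pair of adjacent lattice points $v,v'$, it has
the relation
\begin{equation}\label{eq:relations}
[v']=U[v]\ \text{ if }w(v')=w(v)+(1,0),\qquad
[v']=V[v]\ \text{ if }w(v')=w(v)+(0,1).
\end{equation}
We regard $\cN$ as a complex with zero differential. Its localization is
$\F[U^{\pm1},V^{\pm1}]$.
\end{defn}

\begin{example}
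For $j\in\Z$, let
\[
p_{j}=(1+11j,\ 44+11j),\qquad p'_{j}=(1+11j,\ 55+11j).
\]
We compute $h_{0}(p_{0})=-39+5=-34$. Hence $w(p_{j})=(57,5)$ and
$w(p'_{j})=(49,8)$.
\end{example}

Define the \emph{excess} of a level $(a,b)$ to be $3a+8b-211$. Then
$[p_{j}]$ and $[p'_{j}]$ have excess zero. By the formulas above, the
excess of $[v]$ is $\varepsilon_{1}(v_{1})+\varepsilon_{2}(v_{2})$, where
$\varepsilon_{1}$ and $\varepsilon_{2}$ are the following periodic
functions:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccccc}
i\bmod11 & 0&1&2&3&4&5&6&7&8&9&10\\\hline
\varepsilon_{1}(i) & 8&0&3&6&9&12&15&\mathbf{18}&10&13&5\\
\varepsilon_{2}(i) & 0&8&\mathbf{16}&13&10&7&4&12&9&6&3
\end{array}
\end{equation}
Multiplication by $U$ or $V$ raises the excess by $3$ or $8$. So $\cN$
vanishes in negative excess, and its part of excess zero has the
$\F$-basis $\{[v]:v_{1}\equiv1,\ v_{2}\equiv0\}$.

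\begin{rem}
The important feature of \eqref{eq:table} is that the two maxima differ by
$2$, while every nonzero entry is at least $3$.
\end{rem}

\subsection{Paths and width.}

Let $\Gamma_{\ell}$ be the lattice path which runs in straight segments
through
\[
p_{0},\ p'_{0},\ p_{1},\ p'_{1},\ \dots,\ p'_{\ell-1},\ p_{\ell}.
\]

\begin{defn}[Paths and width]
(1) A knot $K$ \emph{carries a path of length $\ell$} if there are
non-torsion classes $\xi(v)\in H(K)$ of level $w(v)$, one for each lattice
point $v$ of $\Gamma_{\ell}$, such that consecutive classes satisfy the
relations \eqref{eq:relations}.

(2) A knot $K$ has \emph{width at most $D$} if there are a local map
$\rho:C(K)\rightarrow\cN$ and an interval $I$ of length $D$ with the
following property: every element of excess zero in the image of $\rho$ is
a linear combination of the $[p_{j}]$ and $[p'_{j}]$ with $j\in I$.
\end{defn}

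Composing with a local map gives the following lemma.

\begin{lem}\label{lem:monotone}
Suppose $K\geq K'$. If $K$ carries a path of length $\ell$, then so does
$K'$. If $K'$ has width at most $D$, then so does $K$.
\end{lem}

\subsection{Connected sums.}

We now study $\cN^{\otimes c}$, where the tensor product is over $R$. It
is generated by the tuples $\mathbf{v}=(v^{1},\dots,v^{c})$ of lattice
points, and $\mathbf{v}$ has level $w(\mathbf{v})=\sum_{i}w(v^{i})$. Its
part of level $z$ is the $\F$-vector space spanned by the tuples with
$w(\mathbf{v})\leq z$ in both coordinates, in which two such tuples are
identified whenever they differ by a unit step in one entry. For this
module, the excess of the level $(a,b)$ means $3a+8b-211c$.

Define monomials in $\F[T_{1}^{\pm1},\dots,T_{c}^{\pm1}]$ by
\[
\pi_{1}(\mathbf{v})=\prod_{i=1}^{c}T_{i}^{\lfloor(v^{i}_{1}+4)/11\rfloor},
\qquad
\pi_{2}(\mathbf{v})=\prod_{i=1}^{c}T_{i}^{\lfloor(v^{i}_{2}-35)/11\rfloor}.
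\]

\begin{lem}\label{lem:position}
The function $\pi_{1}$ induces a linear map on each level of
$\cN^{\otimes c}$ whose excess is a value of $\varepsilon_{2}$. The
function $\pi_{2}$ induces a linear map on each level whose excess is a
value of $\varepsilon_{1}$. In both cases, the value of the map is
unchanged by multiplication by $U$ or $V$ between two such levels.
\end{lem}

\begin{proof}
If $\pi_{1}$ differs on two adjacent tuples, then one of them has an entry
with $v^{i}_{1}\equiv7$. By \eqref{eq:table}, that tuple has excess at
least $18$. So it does not occur in a level of excess at most $16$.

If $\pi_{2}$ differs on two adjacent tuples, then one of them has an entry
with $v^{i}_{2}\equiv2$. Suppose that this tuple occurs in the level $z$.
The excess of $z$ is then the sum of $16$, some other entries of
\eqref{eq:table}, and some copies of $3$ and $8$. Hence it is either $16$
or at least $19$, and so it is not a value of $\varepsilon_{1}$.

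The last statement holds because multiplication by $U$ or $V$ sends the
class of a tuple to the class of the same tuple.
\end{proof}

\begin{prop}\label{prop:minimum}
Let $X_{1},\dots,X_{c}$ and $Y_{1},\dots,Y_{c}$ be knots such that
\[
X_{1}\#\cdots\#X_{c}\geq Y_{1}\#\cdots\#Y_{c}.
\]
Suppose every $X_{i}$ carries a path of length $\ell$, every $Y_{i}$ has
finite width, and $Y_{1}$ has width at most $D$. Then $\ell\leq D$.
\end{prop}

\begin{proof}
Let $\xi_{i}$ be the path for $X_{i}$, and let $\rho_{i}$ be the local map
for $Y_{i}$. Composing the given local map with
$\rho_{1}\otimes\cdots\otimes\rho_{c}$, we get a bigraded $R$-linear map
\[
\Psi:H(X_{1})\otimes_{R}\cdots\otimes_{R}H(X_{c})\rightarrow
\cN^{\otimes c},
\]
which is an isomorphism after localization. Put
\[
x_{j}=\Psi\Big(\bigotimes_{i}\xi_{i}(p_{j})\Big),\qquad
x'_{j}=\Psi\Big(\bigotimes_{i}\xi_{i}(p'_{j})\Big).
\]
These elements are nonzero. Their levels are $c\cdot(57,5)$ and
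$c\cdot(49,8)$, both of excess zero.

First, we determine which tuples can appear in them. The element $x_{j}$
is a sum of terms $\rho_{1}(y_{1})\otimes\cdots\otimes\rho_{c}(y_{c})$
with each $y_{i}$ homogeneous. Since $\cN$ vanishes in negative excess,
every factor of a nonzero term has excess zero. By the definition of
width, each factor has level $(57,5)$ or $(49,8)$. The levels add up to
$c\cdot(57,5)$, so they all equal $(57,5)$. Thus $x_{j}$ is a sum of
tuples $(p_{k_{1}},\dots,p_{k_{c}})$, where $k_{1}$ lies in a fixed
interval $I$ of length $D$. In the same way, $x'_{j}$ is a sum of tuples
$(p'_{k_{1}},\dots,p'_{k_{c}})$.

On tuples of the first kind, both $\pi_{1}$ and $\pi_{2}$ take the value
$\prod T_{i}^{k_{i}}$. On tuples of the second kind, they take the values
$\prod T_{i}^{k_{i}}$ and $\prod T_{i}^{k_{i}+1}$. Therefore
\begin{equation}\label{eq:ends}
\pi_{2}(x_{j})=\pi_{1}(x_{j})\neq0,\qquad
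\pi_{2}(x'_{j})=T_{1}\cdots T_{c}\,\pi_{1}(x'_{j}).
\end{equation}

Next, we go from $\bigotimes\xi_{i}(p_{j})$ to
$\bigotimes\xi_{i}(p'_{j})$ by moving the first factor all the way along
$\Gamma_{\ell}$, then the second factor, and so on. For any two
consecutive elements, one is $U$ or $V$ times the other. At each stage,
$c-1$ of the factors have excess zero, and the excess of the moving factor
is a value of $\varepsilon_{2}$. Applying $\Psi$ and Lemma
\ref{lem:position}, we get $\pi_{1}(x_{j})=\pi_{1}(x'_{j})$. Between
$p'_{j}$ and $p_{j+1}$, the excess is a value of $\varepsilon_{1}$. So the
same argument gives $\pi_{2}(x'_{j})=\pi_{2}(x_{j+1})$. Together with
\eqref{eq:ends}, this yields
\[
\pi_{1}(x_{\ell})=(T_{1}\cdots T_{c})^{\ell}\,\pi_{1}(x_{0})\neq0.
\]
All the exponents of $T_{1}$ in $\pi_{1}(x_{0})$ and in
$\pi_{1}(x_{\ell})$ lie in $I$. Hence $\ell\leq D$.
\end{proof}

\begin{cor}\label{cor:independent}
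Let $Z_{1},Z_{2},\dots$ be knots such that $Z_{i}$ carries a path of
length $\ell_{i}\geq0$ and has width at most $D_{i}$. If $\ell_{j}>D_{i}$
for all $i<j$, then the $Z_{i}$ are linearly independent in $\Cnu$.
\end{cor}

\begin{proof}
A nontrivial relation can be written as
$X_{1}\#\cdots\#X_{c}\sim Y_{1}\#\cdots\#Y_{c'}$, where the summands are
among the $Z_{i}$ and no index occurs on both sides.

For a knot $K$, let $\mu(K)$ be the minimum of $3a+8b$ over the levels
$(a,b)$ of the non-torsion classes in $H(K)$. This is an invariant of
$\sim$. For a sum of $c$ of the knots $Z_{i}$, the product of the classes
$\xi(p_{0})$ shows that $\mu\leq211c$, and the local map to
$\cN^{\otimes c}$ shows that $\mu\geq211c$. Thus $c=c'$.

We may assume that $Y_{1}=Z_{i}$ has the smallest index in the relation.
Then all of $X_{1},\dots,X_{c}$ carry paths of length greater than
$D_{i}$. This contradicts Proposition \ref{prop:minimum}.
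\end{proof}

\section{The pattern and its twists}

In this section, we construct a twist family whose members have finite
width and carry longer and longer paths.

\subsection{The pattern.}

\begin{defn}[The pattern $Q$]
Take two concentric tori in $S^{1}\times D^{2}$. Place the $(11,9)$ curve
on the outer torus and the $(11,28)$ curve on the inner torus, where $11$
is the winding number. Reverse the inner curve, and join the two curves by
any oriented band in $S^{1}\times D^{2}$. The result is a pattern $Q$ of
winding number zero. We write $K_{n}=Q_{n}(O)$.
\end{defn}

Fix $n\geq1$, and put
\[
q_{1}=9+11n,\qquad q_{2}=28+11n=q_{1}+19.
\]
After $n$ positive twists, the two curves with their original orientations
form the link $L$ of the singularity
\[
(y^{11}-x^{q_{1}})(y^{11}-x^{q_{2}})=0.
\]
Let $L'$ be $L$ with its second component reversed. Then $K_{n}$ is
obtained from $L'$ by an oriented band.

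Let $h$ be the Hilbert function of the singularity, and let $M=M(h)$. We
compare $h$ with the function
\[
\tilde{h}(v)=\sum_{m=3}^{10}\left\lceil\frac{v_{1}-q_{1}m}{11}\right\rceil
+\sum_{m=0}^{2}\left\lceil\frac{v_{2}-q_{2}m}{11}\right\rceil
=h_{0}(v)-55n.
\]

\begin{lem}\label{lem:hilbert}
We have $h\geq\tilde{h}$ everywhere. Moreover,
\begin{enumerate}
\item $h(v)=\tilde{h}(v)$ if $10q_{1}\leq v_{1}\leq11q_{1}$ and
$38\leq v_{2}-v_{1}\leq57$;
\item if $v_{1}\equiv1$, $v_{2}\equiv0$ and
$v_{2}-v_{1}\notin\{43,54\}$, then $h>\tilde{h}$ at all four neighbors of
$v$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu_{i}(x)=11$ and $\nu_{i}(y)=q_{i}$. Let
$\mathcal{O}'\subset\mathcal{O}$ consist of the series of degree at most
$10$ in $y$. Since $q_{i}$ is prime to $11$, distinct monomials of
$\mathcal{O}'$ have distinct values of $\nu_{i}$. So on $\mathcal{O}'$,
each valuation is the minimum over the monomials which occur. Counting
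monomials, we get
\begin{equation}\label{eq:count}
h(v)\geq\sum_{m=0}^{10}\max\left\{0,
\left\lceil\frac{v_{1}-q_{1}m}{11}\right\rceil,
\left\lceil\frac{v_{2}-q_{2}m}{11}\right\rceil\right\}\geq\tilde{h}(v).
\end{equation}

Because $\mathcal{O}=\mathcal{O}'+y^{11}\mathcal{O}$, the first inequality
is an equality when $v_{i}\leq11q_{i}$ for $i=1,2$. This holds under the
hypotheses of (1). Under the same hypotheses, $v_{1}-q_{1}m\geq0$ for all
$m\leq10$. Also, the difference
\[
(v_{2}-q_{2}m)-(v_{1}-q_{1}m)=v_{2}-v_{1}-19m
\]
is nonnegative for $m\leq2$ and nonpositive for $m\geq3$. So the second
inequality in \eqref{eq:count} is an equality too. This proves (1).

In (2), we have either $v_{2}-v_{1}\leq32$ or $v_{2}-v_{1}\geq65$. In the
first case, for some integer $t$,
\[
v_{1}-2q_{1}=11t+5,\qquad v_{2}-2q_{2}\leq11t-1.
\]
At each neighbor of $v$, the term $m=2$ in the middle of \eqref{eq:count}
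is then at least $t+1$, whereas the corresponding term of $\tilde{h}$ is
at most $t$. In the second case,
\[
v_{1}-3q_{1}=11t+7,\qquad v_{2}-3q_{2}\geq11t+15.
\]
At each neighbor, the term $m=3$ is at least $t+2$, whereas the
corresponding term of $\tilde{h}$ is $t+1$.
\end{proof}

\subsection{Paths.}

Let $F_{\bullet}$ be a minimal free resolution of $M$. By Theorem
\ref{thm:algebraic}, we have $C(L')\simeq F_{\bullet}\otimes_{S}R$, where
$S$ acts on $R$ by
\begin{equation}\label{eq:specialize}
U_{1},V_{2}\mapsto U,\qquad V_{1},U_{2}\mapsto V.
\end{equation}
In particular, there is an $S$-linear map $M\rightarrow H_{*}(C(L'))$.

\begin{lem}\label{lem:grading}
Put $a=k-v_{2}+135+55n$ and $b=k-v_{1}+40+55n$. The image of $m(v,k)$ in
$H_{*}(C(L'))$ has bigrading $(\frac12-2a,\frac12-2b)$. After setting
$V=1$, it becomes $U^{a}\theta^{+}$.
\end{lem}

\begin{proof}
The variables $U_{1},V_{2}$ raise $k-v_{2}$ by one, and $V_{1},U_{2}$
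preserve it. The minimum of $k-v_{2}$ over the basis of $M$ is the minimum
of $h(0,v_{2})-v_{2}$. This is minus the number of gaps of the semigroup
$\langle11,q_{2}\rangle$, and that number is $5(q_{2}-1)=135+55n$. So $a$
takes exactly the nonnegative integer values.

Set $V_{1}=U_{2}=1$. Since the degrees of these variables are linearly
independent, this operation is exact on $\Z^{3}$-graded modules. It
identifies all the basis elements of $M$ with a given value of $a$. The
result is $\F[U]$, on which both $U_{1}$ and $V_{2}$ act as $U$, and
$m(v,k)$ becomes $U^{a}$.

Setting $U_{1}=V_{2}$ in the resolution as well amounts to taking the cone
of $U_{1}+V_{2}$. So it adds a second copy of $\F[U]$, one degree lower.
Hence the first copy is generated by $\theta^{+}$. This proves the last
statement and the formula for $\gr_{w}$. The formula for $\gr_{z}$ follows
in the same way from $5(q_{1}-1)=40+55n$.
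\end{proof}

\begin{prop}\label{prop:path}
The knot $K_{n}$ carries a path of length $n-1$.
\end{prop}

\begin{proof}
Note that $10q_{1}+10\equiv1$. Translate $\Gamma_{n-1}$ by a multiple of
$(11,11)$ so that it starts at $v_{1}=10q_{1}+10$. It then ends at
$v_{1}=10q_{1}+11n-1<11q_{1}$, and $43\leq v_{2}-v_{1}\leq54$ along the
way. By Lemma \ref{lem:hilbert}(1), we have $h=h_{0}-55n$ on this path.

Let $\xi(v)\in H(K_{n})$ be the image of $m(v,h(v))$ under the map $\phi$
of Lemma \ref{lem:band}. By Lemma \ref{lem:grading}, it is non-torsion of
level $w(v)$. For consecutive points of the path, one of the two elements
$m(v,h(v))$ is obtained from the other by multiplying by a variable of
$S$. By \eqref{eq:specialize}, the classes $\xi(v)$ therefore satisfy
\eqref{eq:relations}. Since $w$ is invariant under the translation, we are
done.
\end{proof}

\subsection{Width.}

\begin{prop}\label{prop:width}
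The knot $K_{n}$ has finite width.
\end{prop}

\begin{proof}
Let $\tilde{M}=M(\tilde{h})$. By Lemma \ref{lem:hilbert}, there is an
inclusion $M\subset\tilde{M}$. It becomes an equality after inverting the
variables.

First, we resolve $\tilde{M}$. Write
$\tilde{h}(v)=h_{1}(v_{1})+h_{2}(v_{2})$, according to the two sums in its
definition. Let $N_{i}$ be the $\F[U_{i},V_{i}]$-module defined by $h_{i}$
in the same way as $M(h)$ is defined by $h$. It is a monomial submodule of
$\F[U_{i}^{\pm1},V_{i}^{\pm1}]$. So it has a two-term free resolution
$G_{i}$, an infinite staircase. The generators of $G_{i}$ in degree zero
are the \emph{corners}, that is, the integers $u$ with
\begin{equation}\label{eq:corner}
h_{i}(u-1)=h_{i}(u)=h_{i}(u+1)-1.
\end{equation}
The element $U_{1}V_{1}+U_{2}V_{2}$ acts injectively on
$N_{1}\otimes_{\F}N_{2}$, with cokernel $\tilde{M}$. Thus, with
$G=G_{1}\otimes_{\F}G_{2}$, a free resolution of $\tilde{M}$ is
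\[
\tilde{F}_{\bullet}=\operatorname{cone}
\big(\psi G\xrightarrow{\ U_{1}V_{1}+U_{2}V_{2}\ }G\big),
\]
where $\psi$ is a formal symbol marking the shifted copy of $G$. Lift the
inclusion $M\subset\tilde{M}$ to a $\Z^{3}$-graded map of resolutions
$\iota:F_{\bullet}\rightarrow\tilde{F}_{\bullet}$.

Under \eqref{eq:specialize}, the element $U_{1}V_{1}+U_{2}V_{2}$ maps to
zero. Therefore $\tilde{F}_{\bullet}\otimes_{S}R$ is the direct sum of the
complexes $G\otimes_{S}R$ and $\psi G\otimes_{S}R$. The zeroth homology of
$G\otimes_{S}R$ is $N_{1}\otimes_{R}N_{2}$. Each $N_{i}$ has a
presentation with one generator for every integer and one relation for
every two consecutive integers. The tensor product of these presentations
is \eqref{eq:relations}, so $N_{1}\otimes_{R}N_{2}=\cN$. We define $\rho$
to be the composition
\[
C(K_{n})\xrightarrow{\ \phi'\ }F_{\bullet}\otimes_{S}R
\xrightarrow{\ \iota\ }\tilde{F}_{\bullet}\otimes_{S}R
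\longrightarrow\psi G\otimes_{S}R\longrightarrow\cN.
\]

Next, we check that $\rho$ is local. By Lemma \ref{lem:grading}, the
generator of $G$ given by a pair of corners $v$ has bigrading
$(\frac12,\frac12)-2w(v)$. Its copy $\psi v$ has bigrading
$(-\frac12,-\frac12)-2w(v)$. As $\phi'$ has degree $(-\frac12,-\frac12)$,
the map $\rho$ preserves the bigrading. After localization, $\iota$ is a
quasi-isomorphism, and the two summands of
$\tilde{F}_{\bullet}\otimes_{S}R$ carry the two parities of the homology.
The summand $\psi G\otimes_{S}R$ has the parity of
$\theta^{-}=\phi'(1)$. Hence $\rho$ is local.

Finally, suppose that $[v]$, with $v_{1}\equiv1$ and $v_{2}\equiv0$,
appears in an element of excess zero in the image of $\rho$. Both
coordinates of $v$ are corners. So $\psi v$ is a basis element of
$\tilde{F}_{1}$, and it appears with a unit coefficient in the image under
$\iota$ of some basis element of $F_{1}$. These two basis elements have
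the same $\Z^{3}$-degree, namely $(v,\tilde{h}(v)+1)$. Since $F_{\bullet}$
is minimal, $\operatorname{Tor}_{1}^{S}(M,\F)$ is nonzero in this degree.

We compute this group with the Koszul complex on $U_{1},V_{1},U_{2},V_{2}$.
It is a subquotient of the sum of the parts of $M$ in the four degrees
\[
(v-e_{i},\ \tilde{h}(v)),\qquad(v+e_{i},\ \tilde{h}(v)+1),\qquad i=1,2.
\]
By \eqref{eq:corner}, these are the degrees $(v',\tilde{h}(v'))$ for the
four neighbors $v'$ of $v$. Hence $h(v')=\tilde{h}(v')$ for at least one
neighbor. Lemma \ref{lem:hilbert}(2) now shows that $v_{2}-v_{1}$ is $43$
or $54$. That is, $v=p_{j}$ or $v=p'_{j}$ for some $j$. Only finitely many
$j$ occur, because $C(K_{n})$ is finite-dimensional in each bigrading.
\end{proof}

\begin{rem}
The band in the definition of $Q$ entered only through Lemma
\ref{lem:band}. So Propositions \ref{prop:path} and \ref{prop:width} hold
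for every choice of band.
\end{rem}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be the pattern of Section 5. We choose integers $n_{i}$, $N_{i}$
and $D_{i}$ inductively, starting from $n_{1}=1$. Given $n_{i}$, put
$N_{i}=n_{i}+4g(Q)+1$ and $Z_{i}=Q(J_{N_{i}})$. Theorem \ref{thm:compare}
gives
\[
K_{n_{i}}\geq Z_{i}\geq K_{4N_{i}}.
\]
By Propositions \ref{prop:path} and \ref{prop:width} and Lemma
\ref{lem:monotone}, the knot $Z_{i}$ carries a path of length $n_{i}-1$,
and it has width at most $D_{i}$ for some $D_{i}$. Choose
$n_{i+1}>1+\max\{D_{1},\dots,D_{i}\}$. By Corollary
\ref{cor:independent}, the knots $Z_{i}$ are linearly independent in
$\Cnu$.

Now let $P$ be the pattern obtained from $Q$ by Proposition
\ref{prop:alexander}. Every $P(J)$ has Alexander polynomial one, and
$P(J_{N_{i}})\sim Z_{i}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:expand}]
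A genus one knot with $\tau=-1$ is $\nu^{+}$-equivalent to the left-handed
trefoil $J_{1}$ by \cite[Theorem 1.2]{Sato}, and $\#^{N}J_{1}\sim J_{N}$
by \cite{HKL}. Every satellite operator preserves $\nu^{+}$-equivalence by
\cite{KP}. Hence $P(\#^{N}K)\sim P(J_{N})$ for all $N\geq1$, and Theorem
\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology,
formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem{DHMS} I. Dai, M. Hedden, A. Mallick and M. Stoffregen,
\emph{Rank-expanding satellites, Whitehead doubles, and Heegaard Floer
homology}, arXiv:2209.07512.

\bibitem{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More
concordance homomorphisms from knot Floer homology}, Geom. Topol.
\textbf{25} (2021).

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds},
Princeton University Press, 1990.

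\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots},
Trans. Amer. Math. Soc. \textbf{275} (1983).

\bibitem{GN15} E. Gorsky and A. N\'emethi, \emph{Lattice and Heegaard
Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem{GN16} E. Gorsky and A. N\'emethi, \emph{Links of plane curve
singularities are L-space links}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{Hedden} M. Hedden, \emph{Knot Floer homology of Whitehead
doubles}, Geom. Topol. \textbf{11} (2007).

\bibitem{HKL} M. Hedden, S.-G. Kim and C. Livingston, \emph{Topologically
slice knots of smooth concordance order two}, J. Differential Geom.
\textbf{102} (2016).

\bibitem{HK} M. Hedden and P. Kirk, \emph{Instantons, concordance, and
Whitehead doubling}, J. Differential Geom. \textbf{91} (2012).

\bibitem{HPC} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of
infinite rank in the smooth concordance group}, Invent. Math. \textbf{225}
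(2021); arXiv:1809.04186.

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and
relative adjunction inequalities}, Selecta Math. \textbf{29} (2023).

\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and
concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem{HW} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a
refinement of the Ozsv\'ath-Szab\'o tau invariant}, J. Symplectic Geom.
\textbf{14} (2016).

\bibitem{KP} M. H. Kim and K. Park, \emph{An infinite-rank summand of
knots with trivial Alexander polynomial}, J. Symplectic Geom. \textbf{16}
(2018).

\bibitem{Liv} C. Livingston, \emph{Notes on the knot concordance invariant
Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology
and integer surgeries on links}, arXiv:1011.1317.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance
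homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OSint} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and
integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003.

\bibitem{SatoTwist} K. Sato, \emph{A full-twist inequality for the
$\nu^{+}$-invariant}, Topology Appl. \textbf{245} (2018).

\bibitem{Sato} K. Sato, \emph{The $\nu^{+}$-equivalence classes of genus
one knots}, arXiv:1907.09116.

\bibitem{ZemGr} I. Zemke, \emph{Link cobordisms and absolute gradings on
link Floer homology}, Quantum Topol. \textbf{10} (2019).

\bibitem{ZemFun} I. Zemke, \emph{Link cobordisms and functoriality in link
Floer homology}, J. Topol. \textbf{12} (2019).

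\end{thebibliography}

\end{document}
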